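\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lema}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\avg}{avg}

\begin{document}

\title[The optimal constant in Lyapunov's inequality]
{The optimal constant in Lyapunov's inequality for the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $p>N$, the Lyapunov inequality of de N\'apoli and Pinasco bounds the $L^1$ norm of a weight from below by a power of the inner radius of an arbitrary open set in $\R^N$. We give an explicit formula for its optimal constant, valid for all $p>N\ge2$ up to a fixed power of $p$. The formula changes its form at $p=2N-1$. Above this value the optimal constant agrees with the one given by Morrey's inequality up to a power of $N$, and below it is exponentially larger in high dimensions.

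In each fixed dimension we also find the exact behavior at both ends of the range. As $p\to N$, the second term of the expansion is governed by the density of the thinnest covering of $\R^N$ by equal balls. As $p\to\infty$, the optimal constant is asymptotic to twice Morrey's.
\end{abstract}

\maketitle

\section{Introduction}

Lyapunov's inequality, in the form due to Borg \cite{Borg} for $p=2$ and to Elbert \cite{Elb} for general $p$, concerns the Dirichlet problem for $(|u'|^{p-2}u')'+w|u|^{p-2}u=0$ on an interval of length $2r$. A nontrivial solution can exist only if
$$\frac{2}{r^{p-1}}\le\int|w|\,dt,$$
and the constant $2$ is the best possible.

In higher dimensions, let $\Omega\subset\R^N$ be an open set, let $d_\Omega$ be the distance to its complement, and suppose that the inner radius $r_\Omega=\sup d_\Omega$ is finite. The corresponding problem is
\begin{equation}\label{main}
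\left\{\begin{array}{rcll}
-\Delta_pu&=&w\,|u|^{p-2}u&\text{in }\Omega,\\
u&=&0&\text{on }\partial\Omega,
\end{array}\right.
\end{equation}
understood in the weak sense in $W^{1,p}_0(\Omega)$.

\begin{thm}[de N\'apoli and Pinasco, \cite{DP}]
Let $p>N$. There is a constant $c(N,p)>0$ such that, if $0\le w\in L^1(\Omega)$ and \eqref{main} has a nontrivial solution, then $c(N,p)\,r_\Omega^{N-p}\le\|w\|_{L^1(\Omega)}$.
\end{thm}

They also showed that the power of $r_\Omega$ is the right one, which leaves the question of the constant. Let $\mm=\mm(N,p)$ be the largest number for which Morrey's inequality
\begin{equation}\label{morrey}
\mm\,|u(z)-u(z')|^p\le|z-z'|^{p-N}\int_{\R^N}|\nabla u|^p
\end{equation}
holds for all continuous $u$ with $\nabla u\in L^p$. The proof in \cite{DP} applies \eqref{morrey} to a maximum point of $|u|$ and a nearest boundary point, and so it gives $c=\mm$.

The same constant has been studied since then in the setting of Poincar\'e--Sobolev inequalities. Brasco, Prinari and Zagati \cite{BPZ} obtained a value whose $p$-th root tends to $1$ as $p\to\infty$. Bozzola and Brasco \cite{BB} obtained one which also has the correct order $(p-N)^{p-1}$ as $p\to N$. For the related bound on the unweighted first eigenvalue, see Poliquin \cite{Pol}. The values in \cite{BPZ,BB} are defined by the energy in a ball of functions vanishing at one point, and they do not exceed $\mm$. The next result shows that an argument which uses only the distance to the boundary cannot do better.

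\begin{thm}[Hynd, Larson and Lindgren, \cite{HLL}]\label{hll}
For $p>N$ and $\Omega\subsetneq\R^N$ open, the best constant $\lambda$ in
$$\lambda\,\sup_\Omega\frac{|u|^p}{d_\Omega^{\,p-N}}\le\int_\Omega|\nabla u|^p,\qquad u\in C_c^\infty(\Omega),$$
lies between $\mm$ and $2^{N-1}\mm$. It equals $\mm$ for every punctured open set, and $2^{N-1}\mm$ for a half-space.
\end{thm}

The inner radius contains more information, because \emph{every} closed ball of radius $r_\Omega$ meets the complement of $\Omega$. Our purpose is to find out how much this information is worth. Thus we study the optimal constant
$$\Lambda=\Lambda(N,p)=\inf\ r_\Omega^{\,p-N}\|w^+\|_{L^1(\Omega)},$$
where the infimum is taken over all open sets of finite inner radius and all $w\in L^1(\Omega)$, of any sign, for which \eqref{main} has a nontrivial solution.

Throughout the paper $p>N\ge2$, $\omega_N$ is the volume of the unit ball, $\sigma=N\omega_N$, and
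$$\kappa=p-N,\qquad\nu=\frac{p-N}{N-1},\qquad\beta=\frac{p-N}{p-1},\qquad\ve=1-\beta=\frac1{\nu+1},\qquad K=\sigma\beta^{p-1}.$$
The number $K$ is the $p$-capacity of the center of the unit ball relative to that ball.

\section{Statement of the results and organization of the paper}

For $0\le\psi\le\pi/2$ define
\begin{equation}\label{defH}
H(\psi)=\cos^\nu\psi+\nu\sin\psi\int_{-\pi/2}^{\psi}\cos^{\nu-1}t\,dt,
\qquad
A(\nu)=\min_{0<\psi\le\pi/2}\frac{H(\psi)}{\sin^\nu\psi}.
\end{equation}
In Section \S3 we prove our main result.

\begin{thm}\label{T1}
Let $\Omega\subset\R^N$ be an open set of finite inner radius, and let $w\in L^1(\Omega)$. If \eqref{main} has a nontrivial solution, then
$$\frac{K\,A(\nu)^{1-N}}{86\,p^2\;r_\Omega^{\,p-N}}\le\|w^+\|_{L^1(\Omega)}.$$
This is optimal up to a power of $p$: there is an absolute constant $C$ such that, for all $p>N\ge2$,
\begin{equation}\label{twosided}
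\frac1{86\,p^2}\le\frac{\Lambda(N,p)}{K\,A(\nu)^{1-N}}\le C\,p^5.
\end{equation}
\end{thm}

In particular, $(K/\Lambda)^{1/(N-1)}\to A(\nu)$ when $N\to\infty$ with $\nu$ fixed.

We will see that the minimum in \eqref{defH} is attained at $\pi/2$ exactly when $\nu\ge1$, that is, when $p\ge2N-1$. In that case $A(\nu)$ equals
$$H_*(\nu):=H(\pi/2)=2\sqrt\pi\,\frac{\Gamma(1+\nu/2)}{\Gamma((1+\nu)/2)},$$
whereas $A(\nu)<H_*(\nu)$ for $\nu<1$. This threshold decides whether Morrey's constant is close to the optimal one.

\begin{prop}\label{P1}
There is an absolute constant $C$ with the following properties.
\begin{itemize}
\item If $p\ge2N-1$, then $\mm\le\Lambda\le CN^3\,\mm$.
\item If $N<p<2N-1$, then
$$\Lambda\ge\frac1{CN^4}\Big(\frac{H_*(\nu)}{A(\nu)}\Big)^{N-1}\mm .$$
Here $H_*(\nu)/A(\nu)>1$, and this ratio tends to $2$ as $\nu\to0$.
\end{itemize}
\end{prop}

In a fixed dimension we can remove the polynomial factors at both ends of the range of $p$. Section \S4 deals with $p\to N$. Let $\vartheta_N$ be the density of the thinnest covering of $\R^N$ by equal balls (see the Appendix), and for $t>0$ let
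\begin{equation}\label{defmu}
\mu(t)=\inf\Big\{\int_t^\infty\big(|V'|^N+|V|^N\big)\rho^{N-1}d\rho\ :\ V(t)=1\Big\}.
\end{equation}

\begin{thm}\label{T2}
The limit $\varrho_N=\lim_{t\to0}t\exp\big(\mu(t)^{-1/(N-1)}\big)$ exists and is positive and finite. Define $L=L(N,p)$ by $\Lambda=KL^{N-p}$. Then
$$\lim_{p\to N}\beta^{1-\frac1N}L(N,p)=\frac{\varrho_N}{(N\vartheta_N)^{1/N}}.$$
In particular, $\Lambda/K\to1$. In the plane, with $\gamma_E$ denoting Euler's constant,
$$L(2,p)\sim\frac{27^{1/4}\,e^{-\gamma_E}}{\sqrt{\pi(p-2)}}\qquad\text{as }p\to2.$$
\end{thm}

In Section \S5 we let $p\to\infty$. On the line one has $\mm=1$ and $\Lambda=2$, and this ratio reappears in every dimension.

\begin{thm}\label{T3}
For every $N\ge2$,
$$\lim_{p\to\infty}\frac{\Lambda(N,p)}{\mm(N,p)}=2.$$
\end{thm}

\begin{rem}
We do not obtain the exact value of $\Lambda(N,p)$ for a given pair $(N,p)$, and we do not claim that the powers of $p$ in \eqref{twosided} are optimal. By Theorem \ref{T2}, an exact formula would also give $\vartheta_N$, and so it would solve the sphere covering problem in every dimension.
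\end{rem}

Section \S6 contains the resulting eigenvalue bound and the comparison with earlier estimates, including the proof of Proposition \ref{P1}. The Appendix states the facts about coverings that we quote.

\section{Lyapunov's inequality for $p>N$}

For a continuous function $u$ on $\R^N$, let $r(u)=\sup_z\dist(z,\{u=0\})$. We begin by eliminating the weight.

\begin{lema}\label{reduction}
We have
$$\Lambda=\inf\Big\{r(u)^\kappa\int_{\R^N}|\nabla u|^p\ :\ u\in W^{1,p}(\R^N),\ u(0)=1\Big\},$$
and the infimum can be restricted to $u\in C^\infty_c(\R^N)$.
\end{lema}

\begin{proof}
Functions in $W^{1,p}(\R^N)$ are continuous and tend to $0$ at infinity. Hence, for $\eta>0$, the function $(u-\eta)^+$ has compact support in $\{u>0\}$. Mollifying it, normalizing, and letting $\eta\to0$ proves the last assertion.

Let $u$ be a nontrivial solution of \eqref{main}, extended by zero. We may assume that $u(0)=\max|u|=1$. Then $r(u)\le r_\Omega$ and $\int|\nabla u|^p=\int w|u|^p\le\|w^+\|_1$.

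Conversely, let $u\in C_c^\infty$ with $u(0)=1$, and put $\Omega=\{u\ne0\}$. For small $t$, let $\lambda_t$ be the first eigenvalue of $-\Delta_p$ in $\Omega$ with weight $w_t=\chi_{B(0,t)}/|B(0,t)|$. Problem \eqref{main} has a nontrivial solution for $w=\lambda_tw_t$, and
$$\|w\|_1=\lambda_t\le\frac{\int|\nabla u|^p}{\int w_t|u|^p}\longrightarrow\int|\nabla u|^p\qquad\text{as }t\to0.\qedhere$$
\end{proof}

H\"older's inequality along rays gives
\begin{equation}\label{radial}
\int_{B(\xi,\rho)}|\nabla u|^p\ge K\rho^{-\kappa}\avg|u-u(\xi)|^p,
\end{equation}
where the average can be taken over $\partial B(\xi,\rho)$ or over $B(\xi,\rho)$. The function
\begin{equation}\label{cutoff}
\Phi_\rho(z)=\big(1-(|z|/\rho)^\beta\big)^+\qquad\text{satisfies}\qquad\int|\nabla\Phi_\rho|^p=K\rho^{-\kappa}.
\end{equation}

Both inequalities in \eqref{twosided} follow the classical method of extremal length (see \cite{Zie}), in which families of curves give lower bounds for a capacity and metrics give upper bounds. We will build the curves and the metric from the solution of one planar problem.

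\subsection{A shortest path in a sector}
Write $G(\psi)=\int_{-\pi/2}^\psi\cos^{\nu-1}t\,dt$, $A=A(\nu)$ and $H_*=H_*(\nu)$. Then $H(0)=1$ and $H'=\nu G\cos\psi$. Since $(\cos^\nu t\sin t)'=(\nu+1)\cos^{\nu+1}t-\nu\cos^{\nu-1}t$, we have
\begin{equation}\label{defX}
X(\psi):=\frac{H(\psi)}{\sin\psi}=\frac{\cos^{\nu+2}\psi}{\sin\psi}+(\nu+1)\int_{-\pi/2}^\psi\cos^{\nu+1}t\,dt .
\end{equation}
Thus $H$ is increasing, and
\begin{equation}\label{boundH}
1\le H\le H_*\le2(\nu+1)\le e^{\nu+1},\qquad H_*^{N-1}\le e^{p-1}.
\end{equation}
The derivative of $H/\sin^\nu\psi$ has the sign of
$$G\sin\psi-H=(1-\nu)G\sin\psi-\cos^\nu\psi .$$
If $\nu\ge1$, this is negative on $(0,\pi/2)$, and the minimum in \eqref{defH} is attained at $\psi_0=\pi/2$. If $\nu<1$, it increases strictly from $-1$ to a positive value. The minimum is then attained at a unique $\psi_0<\pi/2$, where $H=G\sin\psi_0$, and $A<H_*$. In this case $H\le1+4\sin\psi$, so the choice $\sin\psi=\nu$ gives
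\begin{equation}\label{boundA}
1\le A\le(1+4\nu)\,\nu^{-\nu}\qquad(\nu<1).
\end{equation}

For $0<\psi\le\pi/2$, consider the sector $S_\psi=\{(x,y):y\ge0,\ x\ge y\cot\psi\}$ and the weighted length $\ell(\Gamma)=\int_\Gamma y^{-\ve}ds$.

\begin{lema}\label{path}
Let $\rho>0$. The least value of $\ell$ among rectifiable curves in $S_\psi$ from $(0,0)$ to $(\rho,0)$ is $\rho^\beta X(\psi)^\ve/\beta$. It is attained by a curve along which $x$ increases, while $y$ first increases and then decreases.
\end{lema}

\begin{proof}
Let $\Gamma_0$ follow the upper side of the sector up to the height $\cos^{\nu+1}\psi$, and then the arc
$$y=\cos^{\nu+1}\theta,\qquad x=\frac{\cos^{\nu+2}\psi}{\sin\psi}+(\nu+1)\int_\theta^\psi\cos^{\nu+1}t\,dt,$$
with $\theta$ decreasing from $\psi$ to $-\pi/2$. (For $\nu=1$ this arc is the classical brachistochrone.) On the arc, the unit tangent is $(\cos\theta,\sin\theta)$, $ds=(\nu+1)\cos^\nu\theta\,|d\theta|$ and $y^{-\ve}=1/\cos\theta$. So $\Gamma_0$ has maximal height $1$, it ends at $(X,0)$ by \eqref{defX}, and
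$$\beta\,\ell(\Gamma_0)=\frac{\cos^\nu\psi}{\sin\psi}+\nu G(\psi)=X .$$
Since $\ell$ is homogeneous of degree $\beta$, a dilation of $\Gamma_0$ has the stated length.

Now let $\Gamma=(x(t),y(t))$ be any admissible curve with $\ell(\Gamma)<\infty$. After a dilation, we may assume that its maximal height is $1$, and that it is reached at time $t_1$. For $0<y\le1$ put
$$c(y)=\max\{1,y^{-\ve}\cos\psi\},\qquad b(y)=\big(y^{-2\ve}-c(y)^2\big)^{1/2}.$$

Before $t_1$, replace $x$ and $y$ by their running maxima $\bar x$ and $\bar y$. This does not increase $\ell$, and still $\bar x\ge\bar y\cot\psi$. Each set $\{c(\bar y)>\lambda\}$ is an initial interval of time. Integrating over $\lambda>1$, we obtain
$$\int\big(c(\bar y)-1\big)d\bar x\ge\cot\psi\int_0^1(c-1)\,dy .$$
As $y^{-\ve}ds\ge c\,dx+b\,dy$, the weighted length of this part of $\Gamma$ is at least
$$x(t_1)+\int_0^1\big((c-1)\cot\psi+b\big)dy .$$
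After $t_1$ we use $y^{-\ve}ds\ge dx+(y^{-2\ve}-1)^{1/2}|dy|$. The weighted length of the second part is then at least $\rho-x(t_1)+\int_0^1(y^{-2\ve}-1)^{1/2}dy$.

Altogether $\ell(\Gamma)\ge\rho+D$, where $D$ depends only on $\psi$ and $\nu$. Every step is an equality for $\Gamma_0$, so $D=X/\beta-X$. Therefore $\beta\,\ell(\Gamma)\ge\beta\rho+\ve X\ge\rho^\beta X^\ve$.
\end{proof}

\subsection{The lower bound}
We first thicken the shortest path into a family of curves.

\begin{lema}\label{sector}
Let $f\in C^1(\R^2)$ satisfy $f(0,0)=1$ and $f(\rho,0)=0$, where $\rho>0$. Then, for $0<\psi\le\pi/2$,
$$\iint_{S_\psi}|\nabla f|^p\,y^{N-2}dx\,dy\ge\frac{\beta^{p-1}}{10\pi p\,\big(\rho^\nu H(\psi)\big)^{N-1}}\int_0^\psi\sin^{N-2}t\,dt .$$
\end{lema}

\begin{proof}
Let $\Gamma$ be the optimal curve of Lemma \ref{path}, let $\ell=\ell(\Gamma)$, and put $\delta=1/(2p)$. For $\zeta\in(0,\delta)^2$, the linear map $T_\zeta(x,y)=(x+\zeta_1y,\,y-\zeta_2y)$ has norm at most $1+\delta$, sends $S_\psi$ into itself, and fixes the endpoints of $\Gamma$. By H\"older's inequality,
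$$(1+\delta)^{-p}\le\Big(\int_\Gamma|\nabla f|\circ T_\zeta\,ds\Big)^p\le\ell^{p-1}\int_\Gamma\big(|\nabla f|^p\circ T_\zeta\big)\,y^{N-1}ds .$$

We average over $\zeta$. For fixed $(x,y)$, the map $\zeta\mapsto T_\zeta(x,y)$ has Jacobian $y^2$ in absolute value. For fixed $(x',y')$, the points $(x,y)$ which some $T_\zeta$ sends to $(x',y')$ satisfy $y'\le y\le y'/(1-\delta)$, and they lie in a square of side $\delta y'/(1-\delta)$ with sides parallel to the axes. By the monotonicity properties of $\Gamma$, its length inside this square is at most three times the side. Also $y^{N-3}\le(1-\delta)^{2-N}(y')^{N-3}$ at these points. Fubini's theorem gives
$$\ell^{1-p}\le\frac{3(1+\delta)^p}{\delta(1-\delta)^{N-1}}\iint_{S_\psi}|\nabla f|^py^{N-2}dx\,dy,$$
and the factor in front is at most $12\sqrt e\,p\le20p$. To conclude, note that
$$\ell^{1-p}=\frac{\beta^{p-1}\sin^{N-1}\psi}{(\rho^\nu H(\psi))^{N-1}},\qquad\int_0^\psi\sin^{N-2}t\,dt\le\frac\pi2\sin^{N-1}\psi.\qedhere$$
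\end{proof}

The next lemma tells us where to look for zeros of $u$.

\begin{lema}\label{disc}
Let $a=\cot\psi_0$. If $\rho>0$ and $0\le\psi\le\pi/2$ satisfy $\rho^2-2a\rho\cos\psi+a^2\le1$, then $\rho^\nu H(\psi)\le A$.
\end{lema}

\begin{proof}
If $\nu\ge1$, then $a=0$ and $A=H_*$, and the claim is clear. Let $\nu<1$. The hypothesis implies $a\sin\psi\le1$ and
$$\rho\le P(\psi):=a\cos\psi+\big(1-a^2\sin^2\psi\big)^{1/2}.$$
On the interval where $0<\psi<\pi/2$ and $a\sin\psi<1$, which contains $\psi_0$, we have
$$\frac1\nu\big(\log(P^\nu H)\big)'=\frac{G\cos\psi}{H}-\frac{a\sin\psi}{(1-a^2\sin^2\psi)^{1/2}} .$$
This has the sign of
\begin{equation}\label{sign}
\big(1-a^2\sin^2\psi\big)^{1/2}-a\,H\,\frac{\tan\psi}{G}.
\end{equation}
The function $\tan\psi/G$ is increasing, because $G\ge\pi/2>\sin\psi\cos^\nu\psi$. Hence \eqref{sign} is decreasing. At $\psi_0$ it equals $\sin\psi_0-H/G=0$. So $P^\nu H$ is largest at $\psi_0$, where $P=1/\sin\psi_0$ and $P^\nu H=A$.
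\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{T1}]
By Lemma \ref{reduction} and scaling, it suffices to show that $\int|\nabla u|^p\ge KA^{1-N}/(86p^2)$ whenever $u\in C_c^\infty$, $u(0)=1$ and $r(u)<1$.

By compactness, there is a finite set $F$ of zeros of $u$ such that each point $a\theta$, with $\theta\in S^{N-1}$, is within distance $1$ of $F$. For $j=0,\dots,\lceil p\rceil-2$ let
$$F_j=\{\xi\in F:|\xi|^\kappa\le e^{-j}A^{N-1}\},\qquad\psi^{(j)}=\max\{\psi\le\pi/2:H(\psi)^{N-1}\le e^{j+1}\}.$$
Let $U_j\subset S^{N-1}$ be the union of the closed caps of radius $\psi^{(j)}$ centered at the points $\hat\xi=\xi/|\xi|$ with $\xi\in F_j$.

Given $\theta$, take $\xi\in F$ with $|\xi-a\theta|\le1$, and let $\psi$ be the smaller of $\pi/2$ and the angle between $\xi$ and $\theta$. Lemma \ref{disc} gives $|\xi|^\kappa H(\psi)^{N-1}\le A^{N-1}$. By \eqref{boundH} there is an index $j$ with $e^j\le H(\psi)^{N-1}\le e^{j+1}$. Then $\xi\in F_j$ and $\psi\le\psi^{(j)}$, so either $\theta\in U_j$ or $U_j$ contains a hemisphere. There are fewer than $p$ indices, and $p>2$. Hence some $U_j$ has surface measure $|U_j|\ge\sigma/p$.

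Fix this $j$, and keep only one point of $F_j$ in each direction. Divide $U_j$ into cells by assigning each point to its nearest $\hat\xi$. The cells overlap in null sets. Each one is the intersection of a cap with hemispheres containing its center, so it has the form
$$\{\cos t\,\hat\xi+\sin t\,\omega\ :\ \omega\in S^{N-1}\cap\xi^\perp,\ 0\le t\le\psi_\xi(\omega)\},\qquad0<\psi_\xi(\omega)\le\psi^{(j)} .$$
Apply Lemma \ref{sector} to $f(x,y)=u(x\hat\xi+y\omega)$, with $\rho=|\xi|$ and $\psi=\psi_\xi(\omega)$. Here $(\rho^\nu H(\psi))^{N-1}\le eA^{N-1}$. Integrating in $\omega$ (with the counting measure if $N=2$) and adding over the cells, we get
$$\int|\nabla u|^p\ge\frac{\beta^{p-1}|U_j|}{10\pi e\,p\,A^{N-1}}\ge\frac{KA^{1-N}}{86\,p^2}.\qedhere$$
\end{proof}

\begin{rem}
Lemma \ref{sector}, applied with a single zero and $\psi=\pi/2$, gives in the same way a rough bound which we will need later:
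\begin{equation}\label{mlow}
\mm\ge\frac{K}{20\pi p}\,H_*^{1-N}.
\end{equation}
\end{rem}

\subsection{Optimality of the bound}
In this subsection $C$ denotes an absolute constant.

\begin{lema}\label{test}
Let $F$ be a finite subset of $\{0<|z|\le R\}$. For each $\xi\in F$, let $\psi_\xi\in(0,\pi/2]$ satisfy $|\xi|^\nu H(\psi_\xi)\ge R^\nu$. Then there is $u\in W^{1,p}(\R^N)$ with $u(0)=1$, vanishing on $F$ and outside $B(0,R)$, such that
$$\int|\nabla u|^p\le eKR^{-\kappa}\Big(1+4p^2\,\frac{\omega_{N-1}}\sigma\sum_{\xi\in F}\sin^{N-1}\psi_\xi\Big).$$
\end{lema}

\begin{proof}
Given $\xi\in F$ and $z\in\R^N$, write $x=z\cdot\hat\xi$, $y=|z-x\hat\xi|$ and $\tau(x)=\dist(x,\{0,|\xi|\})$. Put
$$g_\xi(z)=\Big(\frac{\sin\psi_\xi}{y+\tau(x)/p}\Big)^\ve,\qquad g(z)=\max\Big\{|z|^{-\ve},\ \max_{\xi\in F}g_\xi(z)\Big\},$$
and let $d(z)$ be the infimum of $\int g\,ds$ over the curves from $0$ to $z$. The function $g$ is continuous off $F\cup\{0\}$, and it is bounded by a multiple of $\dist(\cdot,F\cup\{0\})^{-\ve}$. As $\ve<1$, the function $d$ is continuous. It is locally Lipschitz off this finite set, with $|\nabla d|\le g$. Clearly $d\ge R^\beta/\beta$ outside $B(0,R)$.

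Let us bound $d(\xi)$. The map $z\mapsto(x,y+\tau(x)/p)$ into the upper half-plane is $(1+1/p)$-Lipschitz. It does not decrease the distance to the origin, and it sends $0$ and $\xi$ to $(0,0)$ and $(|\xi|,0)$. Follow it by the $1$-Lipschitz map which keeps the modulus and replaces the polar angle $\phi$ by $\min\{\phi,\psi_\xi\}$. The image $(x',y')\in S_{\psi_\xi}$ of $z$ satisfies $(\sin\psi_\xi/y')^\ve\le g(z)$. So, by Lemma \ref{path},
$$\Big(1+\frac1p\Big)d(\xi)\ge\frac{|\xi|^\beta H(\psi_\xi)^\ve}{\beta}\ge\frac{R^\beta}\beta .$$
Hence $u=\big(1-(1+1/p)\beta R^{-\beta}d\big)^+$ takes the required values, and
$$\int|\nabla u|^p\le e\,\beta^pR^{-\beta p}\int_{B(0,R)}g^p .$$

Since $\ve p=N-1+\ve$, we have $\int_{B(0,R)}|z|^{-\ve p}=\sigma R^\beta/\beta$, and
\begin{align*}
\int_{B(0,R)}g_\xi^p&\le(N-1)\,\omega_{N-1}\sin^{N-1}\psi_\xi\int_{-R}^R\int_0^\infty\Big(y+\frac{\tau(x)}p\Big)^{-1-\ve}dy\,dx\\
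&\le(N-1)\,\omega_{N-1}\sin^{N-1}\psi_\xi\;\frac{p^\ve}{\ve}\,\frac{4R^\beta}\beta .
\end{align*}
We conclude by using $(N-1)/\ve=p-1$ and $\beta(p-1)=\kappa$.
\end{proof}

Now we construct the set of zeros. Let $h=\max\{\kappa^{-1},\kappa^{-1/2}\}$, and for $i=0,1,2,\dots$ let
$$\rho_i=(1+i^2h^2)^{1/2},\qquad\phi_i=\arcsin(1/\rho_i).$$
By \eqref{caps} in the Appendix, $S^{N-1}$ can be covered by $n_i$ closed caps of radius $\phi_i$, where
\begin{equation}\label{ni}
n_i\,\frac{\omega_{N-1}}{\sigma}\,\rho_i^{1-N}\le CN\log N .
\end{equation}
Let $E_i$ be the set of their centers multiplied by $\rho_i$, and let $E=\bigcup_iE_i$.

Given $z\ne0$, choose $i$ with $||z|-ih|\le h$, and then $\xi\in E_i$ making an angle at most $\phi_i$ with $z$. Since $\rho_i\cos\phi_i=ih$, we get $|z-\xi|^2\le1+(|z|-ih)^2\le1+h^2$. Therefore
\begin{equation}\label{net}
r(u)^\kappa\le(1+h^2)^{\kappa/2}\le e\qquad\text{whenever }u=0\text{ on }E .
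\end{equation}

\begin{proof}[Proof of the upper bound in Theorem \ref{T1}]
Let $R=A^{1/\nu}$, so that $R^{-\kappa}=A^{1-N}$. By \eqref{boundH} and \eqref{boundA}, $R\le e^2$ if $\nu\ge1$, and $R\le e^4/\nu$ if $\nu<1$. In both cases $\kappa R\le e^4p$, so at most $Cp$ indices satisfy $\rho_i\le R$.

By the definition of $A$ we have $\rho_i^\nu H(\phi_i)\ge R^\nu$. Thus Lemma \ref{test} applies to $F=\{\xi\in E:|\xi|\le R\}$, with $\psi_\xi=\phi_i$ on $E_i$. The resulting function vanishes on all of $E$. From Lemma \ref{reduction}, \eqref{ni} and \eqref{net},
$$\Lambda\le Cp^3N\log N\cdot KA^{1-N}\le Cp^5KA^{1-N}.\qedhere$$
\end{proof}

\section{Lyapunov's inequality for $p$ close to $N$}

When $p$ is close to $N$ each zero has small capacity, and the zeros act together as an absorption term. This is the mechanism described by Cioranescu and Murat \cite{CM} for perforated domains. In our problem the position of the holes is free, and the weakest absorption comes from the thinnest covering. For a related planar problem, concerning the torsional rigidity under a constraint on the inner radius, see \cite{BBV}.

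\begin{proof}[Proof of Theorem \ref{T2}]
Define $h$ by $h^N=N\vartheta_N\beta^{N-1}$. As $p\to N$,
\begin{equation}\label{scales}
h\to0,\qquad h^\kappa\to1,\qquad Kh^{-N}\to\omega_N/\vartheta_N .
\end{equation}
Let
$$J_p(v)=\frac1{p-1}\Big(p\,v(0)-\frac1\sigma\int|\nabla v|^p\Big).$$
For $c>0$ we have
\begin{equation}\label{young}
\sup_{b\in\R}\frac{pb-c|b|^p}{p-1}=c^{-1/(p-1)} .
\end{equation}
So Lemma \ref{reduction} and scaling give
\begin{equation}\label{defY}
Y_p:=\sup_{r(v)\le h}J_p(v)-\frac1\beta=\frac{(hL)^\beta-1}{\beta},
\end{equation}
where $v$ can range over $W^{1,p}(\R^N)$ or over $C_c^\infty(\R^N)$.

Put $\gamma(t)=\log t+\mu(t)^{-1/(N-1)}$. This function is nondecreasing. Indeed, let $t<t'$, let $V(t)=1$, and let $I_1$, $I_2$ be the parts of the integral in \eqref{defmu} over $(t,t')$ and $(t',\infty)$. By H\"older's inequality,
\begin{align*}
1&\le\Big(\log\frac{t'}t\Big)^{1-\frac1N}I_1^{\frac1N}+\mu(t')^{-\frac1N}I_2^{\frac1N}\\
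&\le\Big(\log\frac{t'}t+\mu(t')^{-\frac1{N-1}}\Big)^{1-\frac1N}(I_1+I_2)^{\frac1N},
\end{align*}
and taking the infimum over $V$ gives $\gamma(t)\le\gamma(t')$.

\medskip
{\bf Step 1.} We claim that $\limsup_{p\to N}Y_p\le\gamma(t)$ for every $t>0$.

Let $\bar v$ denote the average of $v$ over $\partial B(0,t)$, and let
$$\mu_p=\inf\Big\{\frac1\sigma\int_{|z|>t}|\nabla v|^p\ :\ v\in C^\infty_c,\ r(v)\le h,\ \bar v=1\Big\}.$$
Write $v(0)=(v(0)-\bar v)+\bar v$, and use \eqref{radial} in $B(0,t)$ together with \eqref{young}. This yields $J_p(v)\le t^\beta/\beta+\mu_p^{-1/(p-1)}$. So it is enough to prove that $\liminf\mu_p\ge\mu(t)$.

Take a sequence $p\to N$ and competitors $v=v_p$ for $\mu_p$ whose energies in $\{|z|>t\}$ converge to a finite limit $I$. By Poincar\'e's inequality, along a subsequence they converge to a function $V$ with $\bar V=1$, weakly in $W^{1,N}$ and strongly in $L^N$ of every annulus $\mathcal A=\{t<|z|<M\}$.

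Fix $M$, $T>6$ and $0<\eta<1/2$. Let $Z$ be a maximal $2\eta h$-separated set of zeros of $v$. The closed balls of radius $(1+2\eta)h$ centered at $Z$ cover $\R^N$. Consider the cubes $Q$ of a grid of side $Th$ which lie in $\mathcal A$. The concentric cube of side $(T-6)h$ is covered by those balls whose centers lie in $Q$, at distance at least $h$ from $\partial Q$. In the notation of \eqref{theta}, there are therefore at least
$$n_0=n\Big(\frac{T-6}{1+2\eta}\Big)$$
such centers, and we keep exactly $n_0$ of them in each $Q$. Let $\tau=K^{1/(2N)}$, which tends to $0$. Around each chosen center $\xi$ put the ball $B_\xi=B(\xi,\tau h)$. For $p$ close to $N$ these balls are disjoint and contained in their cubes, and the measure of their union $\mathcal B$ tends to $0$.

Outside the balls, $\chi_{\mathcal A\setminus\mathcal B}\nabla v\rightharpoonup\nabla V$ in $L^N(\mathcal A)$. Since $s^N\le(Ns^p+\kappa)/p$ for $s\ge0$, we get
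\begin{equation}\label{outside}
\liminf\int_{\mathcal A\setminus\mathcal B}|\nabla v|^p\ge\int_{\mathcal A}|\nabla V|^N .
\end{equation}

Inside the balls, \eqref{radial} gives $\int_{B_\xi}|\nabla v|^p\ge K\avg_{B_\xi}|v|^p$. Let $v_Q$ be the average of $v$ over the cube containing $\xi$. By Poincar\'e's inequality in the cubes, with a constant $C$ independent of $p$,
$$K\sum_\xi\avg_{B_\xi}|v-v_Q|^p\le CK\tau^{-N}h^\kappa\int_{\mathcal A}|\nabla v|^p\longrightarrow0 .$$
The step functions $\sum v_Q\chi_Q$ converge to $V$ in $L^N(\mathcal A)$. So Minkowski's inequality, \eqref{scales} and Fatou's lemma give
\begin{equation}\label{inside}
\liminf\int_{\mathcal B}|\nabla v|^p\ge\liminf Kn_0\sum_Q|v_Q|^p\ge\frac{\omega_Nn_0}{\vartheta_NT^N}\int_{\mathcal A}|V|^N .
\end{equation}

Add \eqref{outside} and \eqref{inside}, and let $T\to\infty$, $\eta\to0$ and $M\to\infty$. By \eqref{theta},
$$I\ge\int_{|z|>t}\big(|\nabla V|^N+|V|^N\big)\ge\sigma\mu(t),$$
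where the last inequality follows by averaging $V$ over spheres. The claim is proved.

\medskip
{\bf Step 2.} Let $0<t<1$ and $b=\mu(t)^{-1/(N-1)}$. We claim that
\begin{equation}\label{step2}
\liminf_{p\to N}Y_p\ge\gamma(t)-\frac1{N-1}\int_0^t\Big(b+\log\frac t\rho\Big)^N\rho^{N-1}d\rho .
\end{equation}

Let $V$ be a Lipschitz function on $[t,\infty)$ with bounded support and $V(t)=b$. Define radial functions $W_p$ and $W$, both equal to $V(|z|)$ for $|z|\ge t$, by
$$W_p=b+\frac{t^\beta-|z|^\beta}\beta,\qquad W=b+\log\frac t{|z|}\qquad\text{for }|z|<t .$$
Then $|W_p|\le|W|$. Repeat periodically a covering of a cube of side $T$ by $n(T)$ unit balls, translated so that $0$ is not a center. Let $Z$ be the set of centers multiplied by $h$, and put
$$v=W_p\,\varphi,\qquad\varphi=\min\big\{1,\big(h^{-3}\dist(\cdot,Z)\big)^\beta\big\}.$$
Then $r(v)\le h$.

For $p$ close to $N$, the balls $B(\xi,h^3)$ with $\xi\in Z$ are disjoint, and their distance to the origin is at least a fixed multiple of $h$. Those which meet the support of $W$ have total volume $O(h^{2N})$, and $|\nabla W_p|=O(1/h)$ on them. So the $L^p$ norm of $\nabla W_p$ over these balls tends to $0$. On the other hand, by \eqref{cutoff},
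$$\int|W_p\nabla\varphi|^p\le Kh^{-3\kappa}\sum_{\xi\in Z}\ \sup_{B(\xi,h^3)}|W|^p .$$
This is a Riemann sum for a function whose only singularity is logarithmic. By \eqref{scales} and dominated convergence, its upper limit is at most $q_T\int|W|^N$, where $q_T=\omega_Nn(T)/(\vartheta_NT^N)$. Using Minkowski's inequality on the union of the balls, we obtain
$$\frac1\sigma\int|\nabla v|^p\le\frac{t^\beta}\beta+\int_t^\infty|V'|^N\rho^{N-1}d\rho+\frac{q_T}\sigma\int|W|^N+o(1).$$
Also $v(0)=b+t^\beta/\beta$. We insert this in \eqref{defY}, and let $p\to N$ and then $T\to\infty$, so that $q_T\to1$. Finally we take the infimum over $V$. Since $(Nb-b^N\mu(t))/(N-1)=b$, we arrive at \eqref{step2}.

\medskip
{\bf Step 3.} Steps 1 and 2 show that $\gamma$ is bounded below, so it has a finite limit $\log\varrho_N$ at $0$. Since $b\le\gamma(1)+\log(1/t)$, the integral in \eqref{step2} tends to $0$ with $t$. Hence $Y_p\to\log\varrho_N$. By \eqref{defY} this means that $hL\to\varrho_N$, which is the stated limit. It follows that $\kappa\log L\to0$, that is, $\Lambda/K\to1$.

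For $N=2$, the minimizer in \eqref{defmu} is a multiple of the modified Bessel function $\mathrm K_0$, and $\mu(t)=t\,\mathrm K_1(t)/\mathrm K_0(t)$. This gives $\varrho_2=2e^{-\gamma_E}$. The last formula in the theorem follows from $\vartheta_2=2\pi/\sqrt{27}$.
\end{proof}

\section{Lyapunov's inequality for large $p$}

For large $p$, Morrey's inequality can be localized to a narrow cone with almost no loss.

\begin{lema}\label{cone}
Fix $N$ and $0<\psi\le\pi/8$. There are numbers $\delta_p$, tending to $0$ as $p\to\infty$, with the following property. Let $u\in C_c^\infty(\R^N)$ satisfy $u(0)=1$ and $u(\xi)=0$, and let $\mathcal C$ be the cone with vertex $0$, axis $\xi$ and half-angle $\psi$. Then
$$\int_{\mathcal C}|\nabla u|^p\ge(1-\delta_p)\,\mm\,|\xi|^{-\kappa}.$$
\end{lema}

\begin{proof}
We use spherical coordinates $(\rho,\phi,\omega)$, where $\phi$ is the angle with $\xi$. There is $\phi_0\in[\psi/2,\psi]$ such that
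$$I_0:=\iint|\nabla u(\rho,\phi_0,\omega)|^p\rho^{N-1}d\rho\,d\omega\le C(N,\psi)\int_{\mathcal C}|\nabla u|^p .$$
Let $k(\phi)=\cos^2\big(\frac23(\phi-\phi_0)\big)$ for $\phi_0\le\phi\le\phi_0+3\pi/4$, and $k=0$ for larger $\phi$. Define a Lipschitz function $\tilde u$ on $\R^N$ by $\tilde u=u$ for $\phi\le\phi_0$, and
$$\tilde u(\rho,\phi,\omega)=u\big(k(\phi)\rho,\phi_0,\omega\big)\qquad\text{for }\phi\ge\phi_0 .$$
Where $k>0$ we have $\sin\phi\ge\sin\phi_0$, and
$$k^2+(k')^2=k\Big(1+\frac79(1-k)\Big)\le k^{2/9}.$$
Hence $|\nabla\tilde u(\rho,\phi,\omega)|\le k^{1/9}|\nabla u(k\rho,\phi_0,\omega)|$, and
$$\int_{\{\phi>\phi_0\}}|\nabla\tilde u|^p\le I_0\int_0^{3\pi/4}\Big(\cos^2\frac{2s}3\Big)^{\frac p9-N}ds .$$
The last integral tends to $0$ as $p\to\infty$. It remains to apply \eqref{morrey} to $\tilde u$ at the points $0$ and $\xi$.
\end{proof}

For upper bounds we use the following observation. Let $F\subset\R^N\setminus\{0\}$ be finite. For each $\xi\in F$ take an almost optimal function in \eqref{morrey}, with values in $[0,1]$, equal to $1$ at $0$ and to $0$ at $\xi$. The energy of the minimum of these functions and $\Phi_R$ is at most the sum of their energies. So, if every point of $\R^N$ is within distance $r$ of $F\cup\{|z|\ge R\}$, then
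\begin{equation}\label{subadd}
\Lambda\le r^\kappa\Big(\mm\sum_{\xi\in F}|\xi|^{-\kappa}+KR^{-\kappa}\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\eta=p^{-2/3}$, $F=\{\pm e_1\}$ and $R=1+\eta$. A point with $|z|\ge\eta$ is within distance $1$ of $\{|z|\ge R\}$, and a point with $|z|\le\eta$ is within distance $(1+\eta^2)^{1/2}$ of $F$. By \eqref{subadd}, \eqref{mlow} and \eqref{boundH},
$$\frac\Lambda\mm\le(1+\eta^2)^{\kappa/2}\Big(2+20\pi p\,(2\nu+2)^{N-1}(1+\eta)^{-\kappa}\Big)\longrightarrow2 .$$

For the opposite inequality, fix $0<\psi\le\pi/8$, and let $u\in C^\infty_c$ with $u(0)=1$ and $r(u)=1$. Let $\xi_1$ be a zero of $u$ nearest to the origin, and put $d=|\xi_1|\le1$. If $d^{-\kappa}\ge2$, then $\int|\nabla u|^p\ge2\mm$ by \eqref{morrey}. So we may assume that $d^{-\kappa}<2$, which implies $\kappa(1-d)\le\log2$.

Put $t=(1-d)/\cos2\psi+p^{-2}$. There is a zero $\xi_2$ with $|\xi_2+t\hat\xi_1|\le1$, and in particular $d\le|\xi_2|\le1+t$. If $\alpha$ is the angle between $\xi_1$ and $\xi_2$, then
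$$1\ge(\xi_2+t\hat\xi_1)\cdot\hat\xi_2\ge d+t\cos\alpha,$$
so $\alpha>2\psi$. The cones of half-angle $\psi$ around $\xi_1$ and $\xi_2$ therefore meet only at the origin. By Lemma \ref{cone} and the inequality between the arithmetic and geometric means,
\begin{align*}
\int|\nabla u|^p&\ge2(1-\delta_p)\,\mm\,\big(d(1+t)\big)^{-\kappa/2}
\ge2(1-\delta_p)\,\mm\,\exp\Big(-\frac\kappa2(t-1+d)\Big)\\
&\ge2(1-\delta_p)\,\mm\,\exp\Big(-\frac{\log2}2\Big(\frac1{\cos2\psi}-1\Big)-\frac1{2p}\Big).
\end{align*}
We conclude by letting $p\to\infty$ and then $\psi\to0$.
\end{proof}

\section{Some applications to eigenvalue problems}

\subsection{A lower bound for the eigenvalues}
Applying Theorem \ref{T1} to the weight $\lambda w$ gives the following estimate.

\begin{cor}\label{eig}
Let $w\in L^1(\Omega)$, and let $\lambda>0$ be a Dirichlet eigenvalue of $-\Delta_pu=\lambda w|u|^{p-2}u$ in $\Omega$. Then
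$$\lambda\ge\frac{\Lambda(N,p)}{r_\Omega^{\,p-N}\|w^+\|_1}\ge\frac{K\,A(\nu)^{1-N}}{86\,p^2\,r_\Omega^{\,p-N}\|w^+\|_1}.$$
\end{cor}

By the proof of Lemma \ref{reduction}, the first inequality is sharp even among bounded open sets and bounded non-negative weights.

\subsection{Comparison with other estimates}

{\bf Morrey's constant.} As explained in the Introduction, the constants in \cite{DP,BPZ,BB} are at most $\mm$. Theorem \ref{T3} improves on $\mm$ by a factor $2$ as $p\to\infty$. Testing the half-space inequality of Theorem \ref{hll} with a translate of $\Phi_1$ gives $2^{N-1}\mm\le K$. So Theorem \ref{T2} improves on $\mm$ by a factor of at least $2^{N-1}$ as $p\to N$. Proposition \ref{P1} covers the exponents in between.

\begin{proof}[Proof of Proposition \ref{P1}]
Let $p<2N-1$. Lemma \ref{test} with $F=\{e_1\}$, $\psi_{e_1}=\pi/2$ and $R^\nu=H_*$ gives $\mm\le Cp^2KH_*^{1-N}$. Together with Theorem \ref{T1}, this proves the stated inequality. We saw in Section \S3 that $A<H_*$. As $\nu\to0$, we have $H_*\to2$ by \eqref{defX}, and $A\to1$ by \eqref{boundA}.

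Now let $p\ge2N-1$, so that $\kappa\ge N-1$ and $\kappa\ge(p-1)/2$. The bound $\Lambda\ge\mm$ follows from Lemma \ref{reduction} and \eqref{morrey}. For the other one, apply \eqref{subadd} with $R=10$ and $F=\{\xi\in E:|\xi|\le10\}$, where $E$ is the set in \eqref{net}. By \eqref{mlow} and \eqref{boundH},
$$10^{-\kappa}K\le20\pi p\,\big(e/\sqrt{10}\big)^{p-1}\mm\le C\mm .$$
By \eqref{ni} and the inequality $\sigma\le\pi N\omega_{N-1}$,
$$\sum_{\xi\in F}|\xi|^{-\kappa}\le CN^2\log N\sum_{0\le i\le10\sqrt\kappa}\Big(1+\frac{i^2}\kappa\Big)^{-\frac{\kappa-N+1}2}.$$
If $\kappa\le2N$, the last sum has at most $C\sqrt N$ terms, each at most $1$. If $\kappa>2N$, then $(\kappa-N+1)/2\ge\kappa/4\ge1$, and by Bernoulli's inequality the sum is at most $\sum_i(1+i^2/4)^{-1}\le C$. In both cases $\Lambda\le CN^3\mm$.
\end{proof}

{\bf Bounds involving the measure.} Schwarz symmetrization and \eqref{radial} give the classical estimate $\lambda\|w^+\|_1\ge K(|\Omega|/\omega_N)^{-\kappa/N}$. The first bound in Corollary \ref{eig} is better exactly when $|\Omega|$ exceeds the volume of a ball of radius $L\,r_\Omega$, with $L$ as in Theorem \ref{T2}. That theorem gives the size of $L$ for $p$ near $N$. By Theorem \ref{T1}, $L\to A(\nu)^{1/\nu}$ when $N\to\infty$ with $\nu$ fixed.

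\appendix

\section{Coverings by balls and by caps}

Let $n(T)$ be the least number of closed unit balls which cover a cube of side $T$ in $\R^N$. The limit
\begin{equation}\label{theta}
\vartheta_N=\lim_{T\to\infty}\frac{\omega_N\,n(T)}{T^N}
\end{equation}
exists, and it is the density of the thinnest covering of $\R^N$ by equal balls; see \cite{Rog}. Kershner \cite{Ker} proved that $\vartheta_2=2\pi/\sqrt{27}$.

B\"or\"oczky and Wintsche \cite{BW} proved that, for $d\ge3$ and $0<\phi<\pi/2$, the sphere $S^d$ can be covered by caps of radius $\phi$ in such a way that no point lies in more than $400\,d\log d$ of them. For $d=1,2$, the caps centered at a maximal $\phi$-separated set cover the sphere with bounded multiplicity. For $\phi=\pi/2$, two closed caps suffice.

A cap of radius $\phi\le\pi/2$ in $S^{N-1}$ projects onto an $(N-1)$-dimensional ball of radius $\sin\phi$, so its area is at least $\omega_{N-1}\sin^{N-1}\phi$. Hence, for all $N\ge2$ and $0<\phi\le\pi/2$, the sphere $S^{N-1}$ can be covered by $n$ closed caps of radius $\phi$, where
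\begin{equation}\label{caps}
n\,\frac{\omega_{N-1}}\sigma\sin^{N-1}\phi\le CN\log N
\end{equation}
and $C$ is an absolute constant.

\end{document}
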